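\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\mmse}{mmse}

\title{Modified logarithmic Sobolev inequalities\\ in null curvature and arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

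\begin{abstract}
Let $H$ be an even function, quadratic near the origin, whose growth lies between $x^2$ and $|x|^\beta$. We prove that every log-concave probability measure $\mu$ on $\R^n$ with $\log\int e^{\la\theta,x\ra}d\mu\le\sum_iH(\theta_i)$ satisfies
\[
\Ent_\mu(f^2)\le C(\beta)\int\sum_{i=1}^nH\Big(\frac{\partial_if}{f}\Big)f^2\,d\mu .
\]
The constant does not depend on the dimension, and the assumption is necessary up to a constant. No product structure, symmetry or strict convexity is required. The theorem extends the inequality of Gentil, Guillin and Miclo from products to arbitrary log-concave measures. Its case $\beta=2$ is the recently announced solution of Bizeul's conjecture.
\end{abstract}

\section{Introduction}

The logarithmic Sobolev inequality of Gross \cite{Gr} bounds
\[
\Ent_\mu(f^2)=\int f^2\log f^2\,d\mu-\int f^2d\mu\,\log\int f^2d\mu
\]
by a multiple of $\int|\nabla f|^2d\mu$. By the criterion of Bakry and \'Emery \cite{BE}, it holds for $\mu=e^{-V}dx$ on $\R^n$ when $D^2V\ge\lambda\,\Id$ with $\lambda>0$. In null curvature, that is when $V$ is merely convex, the tails may be heavier than Gaussian and the energy has to be changed. We consider the inequality
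\begin{equation}\tag{LSI}\label{LSI}
\Ent_\mu(f^2)\le A\int\sum_{i=1}^nH_i\Big(\frac{\partial_if}{f}\Big)f^2\,d\mu
\end{equation}
for all smooth $f>0$. Here ``smooth'' means that $\log f$ is bounded and Lipschitz.

On the line the right energy is known. Bobkov and Ledoux \cite{BL} treated the exponential measure. Gentil, Guillin and Miclo treated $\mu_\alpha\propto e^{-|x|^\alpha}dx$ in \cite{GGM1}. In \cite{GGM2} they treated $\mu_\Phi\propto e^{-\Phi}dx$, for even convex $\Phi$ of class $C^2$ such that
\begin{equation}\tag{H}\label{H}
0<(1+\varepsilon)\Phi(x)\le x\Phi'(x)\le(2-\varepsilon)\Phi(x)\qquad\text{for large }x .
\end{equation}
They obtained \eqref{LSI} with the function $H_\Phi$ equal to $x^2$ for $|x|\le D$ and to $\Phi^*(Bx)$ for $|x|>D$, where $B,D$ are large constants and $\Phi^*$ is the Legendre transform. See also \cite{BR}. Tensorisation then gives the same inequality for $\mu_\Phi^{\otimes n}$. For measures that are not products, the available criteria ask for a quantitative convexity of $V$ \cite{Ge,BKo}, or for integrability or concentration properties of nonlinear functions \cite{BKo,Mi}.

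Our purpose is to show that convexity of $V$ is enough, as soon as linear functions behave correctly. For $\beta\ge2$, we say that an even function $H$ satisfies $(\mathrm H_\beta)$ if
\[
H(x)=x^2\ \text{ on }[-1,1],\qquad \frac{H(x)}{x^2}\ \text{ is nondecreasing and }\ \frac{H(x)}{x^\beta}\ \text{ is nonincreasing on }(0,\infty).
\]
The model case is $\max(x^2,|x|^\beta)$. All log-concave measures below are probability measures with a density, and we write $\Lambda_\mu(\theta)=\log\int e^{\la\theta,x\ra}d\mu$.

\begin{thm}\label{main}
For every $\beta\ge2$ there is $C(\beta)<\infty$ with the following property. Let $H_1,\dots,H_n$ satisfy $(\mathrm H_\beta)$, let $a>0$, and let $\mu$ be a log-concave measure on $\R^n$ such that
\begin{equation}\label{lin}
\Lambda_\mu(\theta)\le\sum_{i=1}^nH_i(a\theta_i)\qquad\text{for all }\theta\in\R^n .
\end{equation}
Then for all smooth $f>0$,
\begin{equation}\label{concl}
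\Ent_\mu(f^2)\le C(\beta)\int\sum_{i=1}^nH_i\Big(a\,\frac{\partial_if}{f}\Big)f^2\,d\mu .
\end{equation}
\end{thm}

Conversely, for centered $\mu$, Herbst's argument shows that \eqref{concl} implies \eqref{lin} with $a$ multiplied by a constant. We therefore obtain a characterisation.

\begin{cor}\label{corPhi}
Let $\Phi$ satisfy \eqref{H}. A centered log-concave measure $\mu$ on $\R^n$ satisfies \eqref{LSI} with $H_i=H_\Phi$ if and only if $\Lambda_\mu(\theta)\le A'\sum_iH_\Phi(\theta_i)$ for all $\theta$. Each of the constants $A,A'$ is bounded in terms of the other and of $\Phi$ only. In particular, if $\Lambda_\mu\le\Lambda_{\mu_\Phi^{\otimes n}}$, then \eqref{LSI} holds with a constant depending only on $\Phi$.
\end{cor}

The Bakry--\'Emery criterion says that log-concave perturbations of the Gaussian measure keep its inequality. Here is the counterpart in null curvature.

\begin{cor}\label{corpert}
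Let $1<\alpha\le2$ and $1/\alpha+1/\beta=1$. Every probability measure $\rho\,d\mu_\alpha^{\otimes n}$, with $\rho$ even and log-concave, satisfies \eqref{LSI} with $H_i(x)=\max(x^2,|x|^\beta)$ and a constant depending only on $\alpha$.
\end{cor}

Theorem \ref{main} is proved in Section \ref{sec2}, by contradiction. If the best constant is large, an extremal problem produces a measure $\nu$ and a vector field $W$, essentially the gradient of $\log(d\nu/d\mu)$. By \eqref{lin}, $W$ cannot be predicted from a moderate amount of information. We show that the large coordinates of $W$ are negligible, and that $W$ and its derivative nearly saturate a Poincar\'e inequality for $\nu$. For unpredictable fields, that inequality improves when part of the derivative lies in a subspace of small dimension. The symmetry of third derivatives forces a third of the energy into such subspaces, which is the contradiction. Section \ref{sec3} contains the corollaries, and applications to concentration and to the infimum convolution inequality.

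Let us place the result among recent work. Bizeul \cite{Bi} conjectured the case $\beta=2$ and asked about tails between exponential and Gaussian. Dimension-dependent bounds for $\beta=2$ are in \cite{Bi,LZ}, and the dimension-free bound is proved in the preprint \cite{OAI}. The Kannan--Lov\'asz--Simonovits conjecture, which is the analogous statement for the Poincar\'e inequality, was proved in \cite{SZ,BKL,BaK}. Zhang \cite{Zh} compared weak and strong moments of arbitrary norms. To our knowledge, none of these gives \eqref{concl} for $\beta>2$, and we use none of them.

Our strategy does owe much to \cite{OAI}. From it we take the idea that the score of an extremiser is an approximate first eigenfunction, and the use of Gaussian observations, of the symmetry of higher derivatives and of a sum over spectral scales. The implementation is different, and it stops at third derivatives. Information budgets for linear functions also appear in \cite{Zh}, and the link between Gaussian observations and functional inequalities is developed in \cite{KO,LZ}.

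The theorem has two limits. Our bound on $C(\beta)$ is not uniform in $\beta$, so exponential tails are not covered. Also, the bound in \eqref{lin} must be a sum over the coordinates of some basis. Thus we do not settle the full conjecture of Lata\l a and Wojtaszczyk \cite{LW}, nor Bizeul's question under a bound that depends only on $|\theta|$.

\section{Proof of the modified inequality (Theorem \ref{main})}\label{sec2}

We may assume that $a=1$ and $\beta\ge3$. The letter $C$ denotes constants depending only on $\beta$. We write $|\cdot|$ for Euclidean and Hilbert--Schmidt norms, $\|\cdot\|$ for the corresponding $L^2$ norms, $\KL$ for relative entropy and $I(\cdot\,;\cdot)$ for mutual information. The variance of a vector is the sum of the variances of its coordinates.

We first regularise the functions $H_i$. For $R\ge1$ put $a_i(x)=H_i(x/R)/(x/R)^2$. Define $h_i$ and $\psi_i$ by $h_i''=a_i$, $\psi_i'=\sqrt{a_i}$ and $h_i(0)=h_i'(0)=\psi_i(0)=0$. Set
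\[
\Theta_R(\theta)=\sum_ih_i(\theta_i)=R^2\Theta_1(\theta/R),\qquad \Psi(\theta)=(\psi_i(\theta_i))_i .
\]

\begin{lem}\label{young}
Each $h=h_i$ equals $x^2/2$ on $[-R,R]$ and is comparable to $R^2H_i(x/R)$, with constants depending only on $\beta$. For $\lambda\ge1$ and $\psi=\psi_i$,
\[
\lambda^2h(x)\le h(\lambda x)\le\lambda^\beta h(x),\qquad |h'(\lambda x)|\le\lambda^{\beta-1}|h'(x)|,
\]
\[
\tfrac12x^2\le h(x)\le\tfrac12x^2+R^{2-\beta}|x|^\beta,\qquad \max\big(2h(x),\psi(x)^2\big)\le xh'(x)\le C\psi(x)^2 .
\]
\end{lem}

\begin{proof}
Integrate $1\le a_i(x)\le a_i(\lambda x)\le\lambda^{\beta-2}a_i(x)$. In particular $h$, $xh'$ and $\psi^2$ are all comparable to $x^2a_i(x)$. The bound $\psi^2\le xh'$ is the Cauchy--Schwarz inequality.
\end{proof}

Next we regularise $\mu$. Convolve it with a small Gaussian, restrict it to a large ball, normalise and center. Let $X,X'$ be independent with the convolved law, and $X_1,X_1'$ independent with the final law. If the ball has mass at least $1/2$, then
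\[
\E e^{\la\theta,X_1\ra}\le\E\cosh\la\theta,X_1-X_1'\ra\le1+4\big(\E\cosh\la\theta,X-X'\ra-1\big)\le\big(\E\cosh\la\theta,X-X'\ra\big)^4 .
\]
Inequality \eqref{concl} is invariant under translations and passes to limits in total variation. So we may assume that $\mu=e^{-V}1_K\,dx$, where $K$ is a closed ball and $V$ is smooth and convex near $K$, and that
\begin{equation}\label{lin2}
\Lambda_\mu\le C\,\Theta_1 .
\end{equation}

\subsection{An extremal measure}

Fix a small $\tau>0$. For $t>0$ let $c_t(z)=t\Theta_1^*(z/t)$. This function is $C^2$ and strictly convex, $D^2c_t\le\Id/t$, and $\nabla c_t$ is the inverse of $t\nabla\Theta_1$. For $\varphi\in C(K)$ and $y\in\R^n$ put
\[
Q_t\varphi(y)=\min_{x\in K}\{\varphi(x)+c_t(y-x)\},\qquad \mathcal L(\varphi)=(1+\tau)\log\int e^{\varphi/(1+\tau)}d\mu .
\]
We measure the failure of Hamilton--Jacobi hypercontractivity \cite{BGL} by
\begin{equation}\label{Delta}
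\Delta(t)=\sup_\varphi\Big\{\log\int e^{Q_t\varphi}d\mu-\mathcal L(\varphi)\Big\}\in\Big[0,\frac{\operatorname{diam}(K)^2}{2t}\Big].
\end{equation}
For $\eta=e^\ell\mu$, a probability with $\ell$ Lipschitz, the entropy inequality gives
\begin{equation}\label{Delta2}
\sup_\varphi\Big\{\int Q_t\varphi\,d\eta-\mathcal L(\varphi)\Big\}\le\KL(\eta|\mu)+\Delta(t).
\end{equation}

Replacing $\varphi(x)$ by $\max_{y\in K}\{Q_t\varphi(y)-c_t(y-x)\}$ lowers $\varphi$ and does not change $Q_t\varphi$ on $K$. Functions of this form are semiconvex, and equi-Lipschitz locally uniformly in $t$. Hence both suprema are attained at such functions, and $\Delta$ is continuous.

Let $\varphi$ be such a maximiser and $g=Q_t\varphi$. In the case of \eqref{Delta}, let $\eta\propto e^g\mu$. We have $D^2g\le\Id/t$ in the sense of distributions. For almost every $y$, the minimum defining $g(y)$ is attained only at
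\[
S(y)=y-t\nabla\Theta_1(\nabla g(y))\in K .
\]
Differentiating in $\varphi$ shows that $S$ pushes $\eta$ onto $\eta'\propto e^{\varphi/(1+\tau)}\mu$. Almost everywhere $\nabla\varphi(S(y))=\nabla g(y)$, so $S$ has the inverse $T(x)=x+t\nabla\Theta_1(\nabla\varphi(x))$. By Alexandrov's theorem both maps are differentiable almost everywhere, with
\[
DS=\Id-tAN,\qquad DT\circ S=(DS)^{-1},\qquad A=D^2\Theta_1(\nabla g)\ge\Id,\quad N=D^2g .
\]
Since $g$ is touched from above by a translate of $c_t$, we have $N\le(tA)^{-1}$. The inequality is strict because $DS$ is invertible, so $DS$ has positive eigenvalues. The Jacobian equation holds almost everywhere \cite[Lemma 5.5.3]{AGS}.

Let $g_\delta$ be the standard mollifications of $g$. Put $S_\delta(y)=y-t\nabla\Theta_1(\nabla g_\delta(y))$ and $\omega_k(y)=\min\{1,k\,d(y,\partial K)\}$ for $y\in K$. The next two lemmas are versions of the classical ``above tangent'' argument \cite{CGH}.

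\begin{lem}\label{ibp}
With $\eta=e^\ell\mu$,
\[
\int\tr(DS-\Id)\,d\eta\le\limsup_{k\to\infty}\lim_{\delta\to0}\int\omega_k\tr(DS_\delta-\Id)\,d\eta\le\int\la S(y)-y,\nabla V-\nabla\ell\ra\,d\eta .
\]
The same bound between the extreme terms holds for $T$ and $\eta'$.
\end{lem}

\begin{proof}
The functions $\tr DS_\delta$ are uniformly bounded below and tend to $\tr DS$ almost everywhere. Fatou's lemma gives the first inequality. Integration by parts and dominated convergence show that the inner limit equals
\[
\int\omega_k\la S(y)-y,\nabla V-\nabla\ell\ra\,d\eta-\int\la\nabla\omega_k,S(y)-y\ra\,d\eta .
\]
The distance to $\partial K$ is concave on $K$ and $S(y)\in K$. Hence the last term, with its sign, is at most $\eta(\omega_k<1)$, which tends to $0$. The proof for $T$ is identical.
\end{proof}

\begin{lem}\label{defective}
Every probability $\eta=e^\ell\mu$ with $\ell$ Lipschitz satisfies
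\[
\KL(\eta|\mu)\le(1+\tau)^\beta\,\frac t\tau\int\Theta_1(\nabla\ell)\,d\eta+\frac{\Delta(t)}\tau .
\]
\end{lem}

\begin{proof}
Take a maximiser in \eqref{Delta2}. The Jacobian equation, the convexity of $V$ and Lemma \ref{ibp} give
\[
\KL(\eta'|\mu)-\KL(\eta|\mu)=\int\big(V\circ S-V-\log\det DS\big)\,d\eta\ge\int\la\nabla\ell,S(y)-y\ra\,d\eta .
\]
The supremum in \eqref{Delta2} equals $\int c_t(y-S(y))\,d\eta+(1+\tau)\KL(\eta'|\mu)$. By Young's inequality it is at least $(1+\tau)\KL(\eta|\mu)-t\int\Theta_1((1+\tau)\nabla\ell)\,d\eta$. Compare with \eqref{Delta2}.
\end{proof}

It now suffices to find $\tau$ and $R_0$, depending only on $\beta$, such that $\Delta(\tau R_0^2)=0$. We assume from now on that $\Delta(\tau R_0^2)>0$, and seek a contradiction.

Given a random vector $Y$, a \emph{label} is any random variable $Z$ defined jointly with $Y$. We write $Y_r=Y+\sqrt r\,G$, where $G$ is a standard Gaussian vector independent of $Y$ and of the labels already chosen. We shall use the two variances
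\[
r_0=\frac\tau{1+\tau},\qquad r_1=\tau^2 .
\]

\begin{prop}\label{extremal}
There is $R\ge R_0$ such that the following holds after $\mu$ and $K$ are dilated by $1/R$, with $\Theta=\Theta_R$. There are a probability $\nu=e^g\mu$, with $g$ smooth on $K$, and a bounded Borel vector field $W$ on $K$. Let $Y\sim\nu$, evaluate fields at $Y$, and put $v=\nabla\Theta(W)$ and $p=\E\la W,v\ra$. Then $p>0$ and:
\begin{enumerate}
\item[(a)] $\KL(\eta|\mu)\le(1+\tau)^\beta\int\Theta(\nabla\ell)\,d\eta+2p$ for every probability $\eta=e^\ell\mu$ with $\ell$ Lipschitz.
\item[(b)] $D^2g\le\Id/\tau$ and $\|(D^2g)_+\|^2+\E\Theta(\nabla g)+\KL(\nu|\mu)\le Cp$.
\item[(c)] For every label $Z$ and every vector $m=m(Z)$,
\[
|\E\la m,Y\ra|+|\E\la m,v\ra|\le C\tau^{-1}R^{-1/\beta}\big(I(Y;Z)+p+\E\Theta(m)\big).
\]
\item[(d)] $\E\Var(\Psi(W)|Y_{r_0})\le\tau p$. Moreover, for every antisymmetric matrix $F=F(Y_{r_0})$ with $\|F\|_\op\le1$,
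\[
\E\Var(W+FY|Y_{r_0})\le\tau p+3\tau\|F\|^2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{Delta}, the function $\sqrt t\,\Delta(t)$ attains its maximum over $t\ge\tau R_0^2$ at some $t=\tau R^2$. Take a maximiser $\varphi$ in \eqref{Delta} at this $t$, and let $g=Q_t\varphi$ and $\nu=\eta\propto e^g\mu$. Almost everywhere $\partial_tQ_t\varphi=-\Theta_1(\nabla g)$. Increasing $t$ with $\varphi$ fixed therefore gives $\Delta(t)\le2t\int\Theta_1(\nabla g)\,d\nu$.

Now dilate by $1/R$, and put $W=\nabla g$. The cost becomes $\tau\Theta^*(z/\tau)$, so the preceding formulas hold with $\tau,\Theta$ in place of $t,\Theta_1$. In particular $Y-S(Y)=\tau v$. Also $0<\Delta/\tau\le2\E\Theta(W)\le p$, and Lemma \ref{defective} gives (a) with $p$ in place of $2p$. Applied to $\nu$ and $\eta'$, it shows that both have entropy at most $Cp$.

In the new scale, \eqref{lin2} reads $\Lambda_\mu\le CR^{-2}\Theta$, so $\Lambda_\mu(R^{1/\beta}m)\le C\Theta(m)$. The entropy inequality, conditionally on $Z$, gives
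\[
R^{1/\beta}|\E\la m,Y\ra|\le I(Y;Z)+\KL(\nu|\mu)+C\,\E\Theta(m).
\]
The same holds for $S(Y)$, because $I(S(Y);Z)\le I(Y;Z)$. This proves (c).

For (d), write $r=r_0$. Let $d_1$ and $d_0$ be the right-hand sides of Lemma \ref{ibp} for $(S,\nu)$ and $(T,\eta')$. Since $\nabla V$ is monotone,
\begin{equation}\label{d01}
d_0+d_1=\frac\tau{1+\tau}\E\la Y-S(Y),W\ra-\E\la Y-S(Y),\nabla V(Y)-\nabla V(S(Y))\ra\le\tau rp .
\end{equation}
Put $N_\delta=D^2g_\delta\le\Id/\tau$, $A_\delta=D^2\Theta(\nabla g_\delta)$ and
\[
e_\delta=\tr\big(A_\delta N_\delta^2(r^{-1}-N_\delta)^{-1}\big)=\tau^{-1}\tr(DS_\delta-\Id)+\tr\big(A_\delta N_\delta(\Id-rN_\delta)^{-1}\big)\ge0 .
\]
The last trace is uniformly bounded and converges almost everywhere. As $r^{-1}-N\ge(\tau A)^{-1}-N>0$, its limit is at most
\[
\tr(AN)+\tr\big(AN((\tau A)^{-1}-N)^{-1}N\big)=\tau^{-1}\tr\big((DS)^{-1}-\Id\big).
\]
Lemma \ref{ibp} and \eqref{d01} now give
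\begin{equation}\label{edelta}
\limsup_{k\to\infty}\limsup_{\delta\to0}\int\omega_ke_\delta\,d\nu\le\frac{d_0+d_1}\tau\le rp .
\end{equation}
Since $e_\delta\ge r|(N_\delta)_+|^2$, we also get $\|N_+\|^2\le p$.

Temporarily give $Y$ the law proportional to $e^{g_\delta}\mu$ on the ball $\{\omega_k=1\}$. Conditionally on $Y_r$, its potential has Hessian at least $r^{-1}-N_\delta\ge\Id$. The Brascamp--Lieb inequality \cite{BrL} gives $\E\Var(\Psi(\nabla g_\delta)|Y_r)\le\E e_\delta$, and also
\[
\E\Var(\nabla g_\delta+FY|Y_r)\le\E\tr\big((N_\delta+F)(r^{-1}-N_\delta)^{-1}(N_\delta+F)^T\big)\le(1+4r^2)\E e_\delta+2r\|F\|^2 .
\]
In the last step the cross term vanishes because $F$ is antisymmetric. We also used
\[
(r^{-1}-\lambda)^{-1}\le2r+4r^2\lambda^2(r^{-1}-\lambda)^{-1}\qquad(\lambda<r^{-1}).
\]
Let $\delta\to0$ and then $k\to\infty$. By \eqref{edelta} we obtain (d) with room to spare, since $(1+4r^2)r<\tau$ for small $\tau$.

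It remains to make $g$ smooth. Replace $\nu$ by the probability proportional to $e^{g_\delta}\mu$ on $K$, keeping the field $W$. The ratio of the two densities tends to $1$ uniformly. Hence $p$, mean square prediction errors and mutual informations change by factors that tend to $1$ uniformly. For information, use $I(Y;Z)=\min_\pi\E\,\KL(\mathrm{Law}(Z|Y)|\pi)$. Since $Y$ and $v$ are bounded, (a), (c) and (d) persist for small $\delta$. Property (b) follows from the bounded convergence of $\nabla g_\delta$ and $(N_\delta)_+$.
\end{proof}

\paragraph{Conventions.} From now on we use only Proposition \ref{extremal} and the convexity of $V$. We write $C_\tau$ for constants that depend on $\beta$ and $\tau$, but not on $R$, $n$ or $\mu$. Only finitely many occur, and $R_0=R_0(\beta,\tau)$ is chosen so that $C_\tau R^{-1/\beta}\le\tau^3$ for all of them. The notation $o(p)$ stands for a quantity bounded by $\epsilon(\tau)p$, where $\epsilon$ depends only on $\beta$ and tends to $0$ with $\tau$. We put $\mmse(\Xi|Z)=\|\Xi-\E[\Xi|Z]\|^2$.

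\subsection{Gaussian observations}

Let $r\in\{r_0,r_1\}$ and $r'=(r^{-1}-\tau^{-1})^{-1}$. By (b), the law of $Y$ given $Y_r$ has a potential with Hessian at least $\Id/r'$. It therefore satisfies the Poincar\'e inequality with constant $r'$. For a bounded field $\Xi$, the function $\zeta(w)=\E[\Xi|Y_r=w]$ satisfies
\begin{equation}\label{tweedie}
D\zeta(Y_r)=r^{-1}\Cov(\Xi,Y|Y_r).
\end{equation}

The following lemma says that a field can be learnt up to its energy, and that directions of small rank cost almost nothing. Below, $\Pi=\Pi(y)$ is a measurable field of orthogonal projections of $\R^n$, and $\Pi^\perp=\Id-\Pi$.

\begin{lem}\label{learn}
Let $r\in\{r_0,r_1\}$, let $\zeta:\R^n\to\R^d$ be bounded and Lipschitz, and put $u(y)=\E\zeta(y+\sqrt rG)$. For every $s>0$ there is a label $Z$ with $I(Y;Z)\le s\|\zeta\|^2/2$ such that
\[
\mmse(u|Z)\le(1+C\tau)\|Du\,\Pi^\perp\|^2+\tau^2\|D\zeta\|^2+\frac{C_\tau}s\big(p+\E\rk\Pi\big).
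\]
Here $\zeta$ and $D\zeta$ are evaluated at $Y_r$.
\end{lem}

\begin{proof}
Replacing $\zeta$ by $\sqrt s\,\zeta$, we may take $s=1$. Let $\rho=\tau^4$ and $\zeta_1(x)=\E\zeta(x+\sqrt{(1-\rho)r}\,G)$. With independent standard Gaussian vectors $G',G''$, define
\[
X=\zeta_1(Y+\sqrt{\rho r}\,G'),\qquad Z=X+G'' .
\]
Then $I(Y;Z)\le\|X\|^2/2\le\|\zeta\|^2/2$. We have $\E[X|Y]=u$, and $\|X-u\|^2\le\rho\|D\zeta\|^2$ by the Gaussian Poincar\'e inequality.

By the formula of Guo, Shamai and Verd\'u \cite{GSV}, $2I(X;Z)$ is the integral of the mean square error over signal-to-noise ratios in $[0,1]$. This error is nonincreasing, so $2I(X;Z)\ge\mmse(X|Z)$. Also $I(Y;Z)=I(X;Z)-I(X;Z|Y)$ and $2I(X;Z|Y)\le\|X-u\|^2$. Hence
\begin{equation}\label{low}
\mmse(u|Z)\le2(1+\tau)I(Y;Z)+C\tau^3\|D\zeta\|^2 .
\end{equation}

Let $U$ be the gradient in $y$ of the logarithm of the density of $Z$ given $Y=y$. It has two expressions, where $D\zeta_1$ is evaluated at $Y+\sqrt{\rho r}\,G'$:
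\begin{equation}\label{score}
U=\E[(D\zeta_1)^TG''\,|\,Y,Z]=(\rho r)^{-1/2}\,\E[G'\,|\,Y,Z].
\end{equation}
Apply (a) to the law of $Y$ given $Z$, and average. By convexity, Lemma \ref{young} and (b),
\begin{equation}\label{up}
2I(Y;Z)\le2(1+\tau)^\beta\E\Theta(\nabla g+U)+4p\le(1+C\tau)\Big(\|U\|^2+2R^{2-\beta}\sum_i\E|U_i|^\beta\Big)+C_\tau p .
\end{equation}

For fixed $y$, the function $G'\mapsto D\zeta_1(y+\sqrt{\rho r}\,G')$ is the Ornstein--Uhlenbeck transform, with correlation $\sqrt\rho$, of $G\mapsto D\zeta(y+\sqrt rG)$. Its mean is $Du(y)$, and its variance is at most $\rho\,\E|D\zeta(y+\sqrt rG)|^2$. Use the first expression in \eqref{score} for $\Pi^\perp U$ and the second for $\Pi U$. This gives
\[
\|U\|^2\le\|Du\,\Pi^\perp\|^2+\rho\|D\zeta\|^2+(\rho r)^{-1}\E\rk\Pi .
\]
Next put $b_i=\E[|\partial_i\zeta(Y_r)|^2\,|\,Y]$. As $\rho\le1/(\beta-1)$, Nelson's hypercontractive inequality \cite{Ne} and the first expression give $\E[|U_i|^\beta|Y]\le Cb_i^{\beta/2}$. The second expression gives $\E[|U_i|^\beta|Y]\le C_\tau$. The smaller of the two bounds is at most $C_\tau b_i$, so
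\[
\sum_i\E|U_i|^\beta\le C_\tau\|D\zeta\|^2 .
\]
Insert these bounds in \eqref{up} and \eqref{low}, and use $C_\tau R^{2-\beta}\le\tau^3$.
\end{proof}

\begin{lem}\label{poinc}
Let $r=r_1$, let $\Xi:K\to\R^d$ be Lipschitz, and put $\Gamma=\Cov(\Xi,Y|Y_r)/r'$. Then
\begin{equation}\label{Gamma}
\|D\Xi-\Gamma\|^2\le2\big(\|D\Xi\|^2-\|\Gamma\|^2\big).
\end{equation}
For every $s>0$ there is a label $Z$ with $I(Y;Z)\le s\|\Xi\|^2/2$ such that
\[
\mmse(\Xi|Z)\le\min\Big\{\|\Gamma\|^2,\ \tfrac23\|D\Xi\|^2+\tfrac13\|D\Xi\,\Pi^\perp\|^2\Big\}+C\tau\|D\Xi\|^2+\frac{C_\tau}s\big(p+\E\rk\Pi\big).
\]
\end{lem}

\begin{proof}
Apply the conditional Poincar\'e inequality to $\Xi+\Gamma Y$:
\[
r'\|D\Xi+\Gamma\|^2\ge\E\Var(\Xi+\Gamma Y|Y_r)\ge4\,\E\tr\Cov(\Xi,\Gamma Y|Y_r)=4r'\|\Gamma\|^2 .
\]
The parallelogram identity gives \eqref{Gamma}. With $\bar\Gamma=\E[\Gamma|Y]$, the same inequality gives $3\|\bar\Gamma\|^2\le\|D\Xi\|^2+2\E\la D\Xi,\bar\Gamma\ra$. Equivalently, $\|\bar\Gamma-\frac13D\Xi\|\le\frac23\|D\Xi\|$. By convexity of the square,
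\[
\|\bar\Gamma\,\Pi^\perp\|^2\le\tfrac23\|D\Xi\|^2+\tfrac13\|D\Xi\,\Pi^\perp\|^2 .
\]
Now apply Lemma \ref{learn} to $\zeta=\E[\Xi|Y_r]$. By \eqref{tweedie}, $D\zeta=\Gamma/(1-\tau)$ and $Du=\bar\Gamma/(1-\tau)$. Finally $\|\Xi-u\|^2\le\|\Xi-\zeta\|^2\le2\tau^2\|D\Xi\|^2$, so $\mmse(\Xi|Z)\le(1+\tau)\mmse(u|Z)+C\tau\|D\Xi\|^2$.
\end{proof}

Put $M=\Cov(Y|Y_{r_1})/r_1$. The next lemma shows that the directions in which $M$ is large cannot be predicted.

\begin{lem}\label{rare}
For every label $Z$ and every matrix $m=m(Z)$ with $\|m\|_\op\le1$,
\[
\E\tr(m^Tm\,M)\le C_\tau R^{-1/\beta}\big(I(Y;Z)+p+\|m\|^2\big).
\]
\end{lem}

\begin{proof}
The matrix $m^Tm$ is the average over $\lambda\in(0,1)$ of its spectral projections on $(\lambda,1]$. So we may assume that $m$ is an orthogonal projection. Write $r=r_1$, and let $\nu_w$ be the law of $Y$ given $Y_r=w$. Draw $Y'$ from $\nu_{Y_r}$, so that $Y'\sim\nu$. Let $\theta=mG$, where $G$ is the noise in $Y_r$. Gaussian integration by parts and \eqref{tweedie} give
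\[
\E\la\theta,Y'\ra=\sqrt r\,\E\tr(mM).
\]
The measures $\nu_w$ are exponential tilts of one another, with covariance at most $2r\,\Id$. Hence $\KL(\nu_w|\nu_{w-\sqrt r\theta})\le|\theta|^2$. Given $Z$, the vector $\theta$ is independent of $(Y,G-\theta)$. Therefore
\[
I(Y';Z,\theta)\le I(Y;Z)+I(Y';\theta\,|\,Z,Y,G-\theta)\le I(Y;Z)+\|m\|^2 .
\]
Given $Z$, each $\theta_i$ is Gaussian with variance $m_{ii}\le1$, so $\E\Theta(\theta)\le C\|m\|^2$. Apply (c) to $Y'$ and the label $(Z,\theta)$.
\end{proof}

\subsection{Large slopes}

\begin{prop}\label{large}
We have $\E\sum_iW_iv_i1_{\{|W_i|>R\}}\le C\tau^{1/\beta}p$. Consequently $\|W\|^2=p+o(p)$, and
\begin{equation}\label{hidden}
\|\E[W|Z]\|^2=o(p)\qquad\text{whenever }I(Y;Z)\le C_\tau p .
\end{equation}
\end{prop}

\begin{proof}
Take $r=r_0$, so that $r'=1$, and let $\zeta=\E[\Psi(W)|Y_r]$. By Lemma \ref{young}, (d) and \eqref{tweedie},
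\[
\|\zeta\|^2\le p,\qquad \|\Psi(W)-\zeta\|^2\le\tau p,\qquad \|D\zeta\|^2\le4p/\tau .
\]
Apply the contraction $x\mapsto\operatorname{sign}(x)(|x|-R/2)_+$ to each coordinate of $\Psi(W)$ and of $\zeta$. Call the results $\Xi$ and $\tilde\zeta$, and put $u=\E[\tilde\zeta|Y]$. Then $\|\Xi-u\|^2\le\tau p$.

Let $\Pi(y)$ project onto the span of those $\nabla u_i(y)$ for which $\mathbb P(|\zeta_i|>R/2\,|\,Y=y)>\tau^2$. For the other indices, the Cauchy--Schwarz inequality gives $|\nabla u_i|^2\le\tau^2\E[|\nabla\zeta_i|^2|Y]$. Thus
\[
\|Du\,\Pi^\perp\|^2\le4\tau p,\qquad \E\rk\Pi\le4p/(\tau R)^2\le p .
\]
Lemma \ref{learn}, applied to $\tilde\zeta$ with $s=C_\tau/\tau$, gives a label $Z$ with $I(Y;Z)\le C_\tau p$ and $\mmse(\Xi|Z)\le C\tau p$.

Put $b=\E[\Xi|Z]$ and $m_i=\psi_i^{-1}(b_i)$, so that $\E\Theta(m)\le C\|b\|^2\le Cp$. We claim that for $0<\epsilon<1$,
\begin{equation}\label{pt}
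m_iv_i\ge\tfrac14\Xi_i^2-\epsilon W_iv_i-C\epsilon^{1-\beta}(b_i-\Xi_i)^2 .
\end{equation}
Suppose first that $|b_i-\Xi_i|<|\Xi_i|/2$. Then $m_i$ has the sign of $W_i$, and both $|m_i|$ and $|W_i|$ are at least $x=\psi_i^{-1}(|\Xi_i|/2)$. So $m_iv_i\ge xh_i'(x)\ge\Xi_i^2/4$. Otherwise $b_i^2+\Xi_i^2\le C(b_i-\Xi_i)^2$. Comparing $|m_i|$ with $\epsilon|W_i|$ then gives
\[
|m_iv_i|\le\epsilon W_iv_i+|m_i|\,h_i'(|m_i|/\epsilon)\le\epsilon W_iv_i+C\epsilon^{1-\beta}b_i^2 .
\]
This proves \eqref{pt}. Sum over $i$ with $\epsilon=\tau^{1/\beta}$. Since $\E\la m,v\ra\le\tau p$ by (c), we get $\|\Xi\|^2\le C\tau^{1/\beta}p$. If $|W_i|>R$, then $|\Xi_i|\ge|\psi_i(W_i)|/2$ and so $W_iv_i\le C\Xi_i^2$. The first assertion follows.

Where $|W_i|\le R$ we have $v_i=W_i$, and always $W_i^2\le W_iv_i$. So $\|W\|^2=p+o(p)$. Let $W^\flat$ be $W$ with each coordinate clipped to $[-R,R]$, and put $m=\E[W^\flat|Z]$. Then $\|W-W^\flat\|^2=o(p)$ and $\Theta(m)=|m|^2/2$. By (c),
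\[
\|m\|^2=\E\la m,W^\flat\ra\le\E\la m,v\ra+\E\sum_iW_iv_i1_{\{|W_i|>R\}}=o(p),
\]
which proves \eqref{hidden}.
\end{proof}

\subsection{Small slopes}

We now construct a field that plays the role of the Hessian of $g$. Let $P$ be the spectral projection of $M$ on $(\tau,\infty)$.

\begin{prop}\label{hess}
There is a Lipschitz matrix field $X$ on $K$ with $\|X\|_\op\le\tau$ and
\[
\|X\|^2=p+o(p),\qquad \|DX\|^2\le p+o(p),\qquad \|\curl X\|^2+\|X-X^T\|^2+\|XP^\perp\|^2=o(p),
\]
where $(\curl X)_{abc}=\partial_cX_{ab}-\partial_bX_{ac}$.
\end{prop}

\begin{proof}
\emph{Step 1: an approximate eigenfunction.} Let $\zeta=\E[W|Y_{r_0}]$ and $\widetilde W=\E[\zeta|Y]$. By (d) with $F=0$, $\|W-\widetilde W\|^2\le\tau p$. Bessel's inequality for the Gaussian measure gives $r_0\|D\widetilde W\|^2\le\|\zeta\|^2-\|\widetilde W\|^2$. Since $2\|\zeta\|^2=2\E\la W,\widetilde W\ra\le\|W\|^2+\|\widetilde W\|^2$, we get
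\begin{equation}\label{bessel}
r_0\|D\widetilde W\|^2\le\|W\|^2-\|\zeta\|^2=\E\Var(W|Y_{r_0})\le\tau p .
\end{equation}

Write $\dv$ for the divergence with respect to $\nu$, acting on rows. Let $L=\dv\nabla$, with Neumann conditions on $\partial K$. Let $\sigma$ be the spectral measure of $\widetilde W$ for $-L$. It has mass $p+o(p)$, and \eqref{bessel} gives $\int(\lambda-1)\,d\sigma\le o(p)$.

The operator $e^L$ is a Markov kernel preserving $\nu$. By data processing, \eqref{hidden} therefore also holds for $e^L\widetilde W$. Lemma \ref{poinc} with $\Pi=0$ and $s=C_\tau/\tau$ yields $\|e^L\widetilde W\|^2\le\|De^L\widetilde W\|^2+o(p)$. In other words, $\int(1-\lambda)e^{-2\lambda}d\sigma\le o(p)$. Adding the two spectral inequalities,
\[
\int(\lambda-1)(e^{-2}-e^{-2\lambda})\,d\sigma\le o(p).
\]
The integrand is at least a constant times $\min\{(\lambda-1)^2,|\lambda-1|\}$. Hence $\xi=e^{1+L}\widetilde W$, which is smooth on $K$ and satisfies the Neumann condition, obeys
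\begin{equation}\label{xi}
\|\xi-W\|^2+\|D\xi-D\widetilde W\|^2+\|L\xi+\xi\|^2=o(p),\qquad \|D\xi\|^2=p+o(p).
\end{equation}

\emph{Step 2: truncation.} Let $\Pi$ project onto the right singular vectors of $D\xi$ with singular value larger than $\tau$. Then $\E\rk\Pi\le2p/\tau^2$. Apply Lemma \ref{poinc} to $\xi$ with $s=C_\tau/\tau^3$. By \eqref{hidden}, $\mmse(\xi|Z)=p+o(p)$. The two terms of the minimum give
\[
\|\Gamma\|^2\ge p-o(p),\qquad \|D\xi\,\Pi\|^2=o(p).
\]
Let $X$ be $D\xi$ with its singular values clipped at $\tau$. Then $\|X-D\xi\|^2=o(p)$, and $\|X-\Gamma\|^2=o(p)$ by \eqref{Gamma}. The covariance of $P^\perp Y$ given $Y_{r_1}$ is at most $\tau r_1\Id$. With the conditional Poincar\'e inequality, this gives $\|\Gamma P^\perp\|^2\le\tau\|D\xi\|^2$. Thus $\|XP^\perp\|^2=o(p)$.

\emph{Step 3: the derivative of $X$.} Write $D^2g=N_+-N_-$. We use the weighted Reilly formula (see \cite{KM}) in its polarised form. For Lipschitz matrix fields $X_1,X_2$ whose rows are tangent to $\partial K$,
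\begin{equation}\label{reilly}
\E\la\dv X_1,\dv X_2\ra=\E\sum_{a,b,c}\partial_c(X_1)_{ab}\,\partial_b(X_2)_{ac}+\mathcal R(X_1^TX_2)-\E\tr(N_+X_1^TX_2).
\end{equation}
Here $\mathcal R(\Omega)$ is $\E\tr((D^2V+N_-)\Omega)$ plus the integral of $\tr\Omega$ over $\partial K$ against a positive measure. In particular $\mathcal R$ is monotone on symmetric matrices. The formula follows by two integrations by parts for smooth fields, and by density in general.

The rows of $D\xi$ and of $X$ are tangent to $\partial K$, and $(D\xi)^TX\ge X^TX$. Clipping is the projection onto a convex set of matrices, so $\la\partial_cD\xi,\partial_cX\ra\ge|\partial_cX|^2$. Put $\mathcal E=\|DX\|^2+\mathcal R(X^TX)$. Apply \eqref{reilly} to $(D\xi,X)$ and to $(X,X)$, using $\curl D\xi=0$ and (b):
\[
\mathcal E\le\|L\xi\|\,\|\dv X\|+\tau\|N_+\|\,\|D\xi\|,\qquad \|\dv X\|^2\le\mathcal E-\tfrac12\|\curl X\|^2 .
\]
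With \eqref{xi}, these give $\mathcal E\le p+o(p)$. On the other hand $\|\xi\|\,\|\dv X\|\ge\E\la X,D\xi\ra=p+o(p)$, so $\|\dv X\|^2\ge p-o(p)$. Hence $\|\curl X\|^2=o(p)$.

\emph{Step 4: symmetry.} Let $F=(X-X^T)/2$ and $\bar F=\E[F|Y_{r_0}]$. By \eqref{tweedie},
\[
\E\tr\Cov(W,\bar FY|Y_{r_0})=r_0\,\E\la F,D\widetilde W\ra .
\]
Apply (d) to $\bar F/3$ and expand the variance. By \eqref{bessel} and \eqref{xi}, $\E\Var(W|Y_{r_0})\ge r_0(p-o(p))$. We obtain
\[
\E\la F,D\widetilde W\ra\le\tfrac12\|F\|^2+o(p).
\]
The left side is $\E\la F,X\ra+o(p)=\|F\|^2+o(p)$. So $\|F\|^2=o(p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B=(X+X^T)/2$ and $\mathcal T_{abc}=\partial_cB_{ab}$. By Proposition \ref{hess},
\[
\|B\|_\op\le\tau,\qquad \|B\|^2=p+o(p),\qquad \|B-PBP\|^2=o(p).
\]

We split $B$ according to the size of its eigenvalues, as in the IMS localisation formula. Fix a smooth $\phi$ supported in $(-1,1)$ with $\sum_{j\in\mathbb Z}\phi(x-j)^2=1$, and put
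\[
\chi_j(\lambda)=\lambda\,\phi(\tau\log|\lambda|-j),\qquad \sigma_j=e^{(j-1)/\tau}.
\]
Then $\sum_j\chi_j(\lambda)^2=\lambda^2$, and $\chi_j$ is supported in $\{\sigma_j<|\lambda|<e^{2/\tau}\sigma_j\}$. Also $\sum_j\chi_j'(\lambda)^2\le1+C\tau^2$, so the map $\lambda\mapsto(\chi_j(\lambda))_j$ is Lipschitz with squared constant $1+C\tau^2$. Expanding in the two eigenbases, for symmetric $B_1,B_2$ we get
\begin{equation}\label{lip}
\sum_j|\chi_j(B_1)-\chi_j(B_2)|^2\le(1+C\tau^2)|B_1-B_2|^2 .
\end{equation}

Put $\Xi_j=\chi_j(B)$, which vanishes for $j>0$; all sums below are over $j\le0$. Let $\Pi_j$ be the spectral projection of $B$ on $\{|\lambda|>\sigma_j\}$. Then
\[
\sum_j\sigma_j^2\le1,\qquad \sum_j\sigma_j^2\rk\Pi_j\le2|B|^2 .
\]
Apply Lemma \ref{poinc} to $\Xi_j$ and $\Pi_j$ with $s=C_\tau/(\tau\sigma_j^2)$. This gives labels $Z_j$ with $\sigma_j^2I(Y;Z_j)\le C_\tau\|\Xi_j\|^2$. With $m_j=\E[\Xi_j|Z_j]$, summation yields
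\begin{equation}\label{sum}
\|B\|^2\le\sum_j\|m_j\|^2+\tfrac23\|\mathcal T\|^2+\tfrac13\sum_j\|D\Xi_j\,\Pi_j^\perp\|^2+o(p).
\end{equation}

The first sum is negligible. Indeed $\|m_j\|_\op\le e^{2/\tau}\sigma_j$, so Lemma \ref{rare} gives
\[
\|m_jP\|^2\le\tau^{-1}\E\tr(m_j^Tm_jM)\le C_\tau R^{-1/\beta}\big(\|\Xi_j\|^2+\sigma_j^2p\big).
\]
Hence $\sum_j\|m_jP\|^2=o(p)$. Now $\|m_j\|^2=\E\la m_j,\chi_j(B)\ra$ and $\chi_j(PBP)=\chi_j(PBP)P$. By \eqref{lip} and the Cauchy--Schwarz inequality,
\[
\sum_j\|m_j\|^2\le\Big(\sum_j\|m_jP\|^2\Big)^{1/2}\|B\|+2\|B\|\,\|B-PBP\|=o(p).
\]

For the last sum in \eqref{sum}, work at a given point in an eigenbasis of $B$, with eigenvalues $\lambda_a$. Then
\[
\partial_c(\Xi_j)_{ab}=\frac{\chi_j(\lambda_a)-\chi_j(\lambda_b)}{\lambda_a-\lambda_b}\,\mathcal T_{abc},
\]
where the quotient is $\chi_j'(\lambda_a)$ if $\lambda_a=\lambda_b$. This vanishes unless $\max(|\lambda_a|,|\lambda_b|)>\sigma_j$, while $\Pi_j^\perp$ keeps only the indices $c$ with $|\lambda_c|\le\sigma_j$. So only triples in
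\[
\mathcal S=\{(a,b,c):|\lambda_c|<\max(|\lambda_a|,|\lambda_b|)\}
\]
contribute, and \eqref{sum} becomes
\begin{equation}\label{final}
p\le\tfrac23\|\mathcal T\|^2+\tfrac13\|\mathcal T1_{\mathcal S}\|^2+o(p).
\end{equation}

In particular $\|\mathcal T\|^2\ge p-o(p)$. Since $\|\mathcal T\|^2+\|DX-\mathcal T\|^2=\|DX\|^2\le p+o(p)$, we get
\[
\|\mathcal T\|^2=p+o(p),\qquad \|DX-\mathcal T\|^2=o(p).
\]
Thus $\mathcal T$ is symmetric in its first two indices and, by the bound on $\curl X$, nearly symmetric in its last two. These transpositions generate all permutations. So the squared $L^2$ distance from $\mathcal T$ to its full symmetrisation is $o(p)$.

Among the three cyclic permutations of any triple, at least one lies outside $\mathcal S$. A symmetric tensor therefore has at most two thirds of its squared norm on $\mathcal S$, and $\|\mathcal T1_{\mathcal S}\|^2\le\frac23p+o(p)$. Now \eqref{final} reads
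\[
p\le\tfrac89\,p+o(p).
\]
As $p>0$, this is impossible once $\tau$ is small enough in terms of $\beta$. For such $\tau$ we conclude that $\Delta(\tau R_0^2)=0$. Lemma \ref{defective}, applied to $\eta\propto f^2\mu$, and Lemma \ref{young} give \eqref{concl}.
\end{proof}

\section{Classical properties and applications}\label{sec3}

We begin with concentration. Its proof also gives the converse to Theorem \ref{main}.

\begin{prop}\label{herbst}
Suppose that $\mu$ satisfies \eqref{LSI} with functions obeying $(\mathrm H_\beta)$. Then every Lipschitz function $F$ satisfies
\begin{equation}\label{lap}
\log\int e^{F-\int Fd\mu}d\mu\le A\,\Big\|\sum_iH_i(\partial_iF/2)\Big\|_\infty .
\end{equation}
In particular, suppose that $\mu$ is log-concave and satisfies \eqref{lin} with $a=1$ and $H_i=H$. If $\|\partial_iF\|_\infty\le1$ for all $i$, then for $\lambda\ge0$,
\[
\mu\Big(F-\int Fd\mu\ge n\lambda\Big)\le\exp\big(-CnH^*(\lambda/C)\big),\qquad C=C(\beta).
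\]
\end{prop}

\begin{proof}
By truncation we may assume that $F$ is bounded. For $0<t\le1$ we have $H_i(tx)\le t^2H_i(x)$. So \eqref{LSI} for $f^2=e^{tF}$ bounds the derivative of $t^{-1}\log\int e^{tF}d\mu$ by the right side of \eqref{lap}. Integrate over $(0,1]$. The second assertion follows from Theorem \ref{main} and Markov's inequality.
\end{proof}

The last bound is the Hoeffding-type inequality of \cite{GGM2}, here without independence.

\begin{proof}[Proof of Corollary \ref{corPhi}]
For $y=\Phi'(x)$ with $x$ large, \eqref{H} gives
\[
\frac{y\,(\Phi^*)'(y)}{\Phi^*(y)}=\frac{x\Phi'(x)}{x\Phi'(x)-\Phi(x)}\in\Big[2,\ 1+\frac1\varepsilon\Big]
\]
wherever the derivative exists. Fix $y_0$ large. Let $H(x)=x^2$ for $|x|\le1$, and $H(x)=\Phi^*(y_0x)/\Phi^*(y_0)$ otherwise. Then $H$ satisfies $(\mathrm H_\beta)$ with $\beta=1+1/\varepsilon$ and is comparable to $H_\Phi$. For $a\ge1$ we have $a^2H(x)\le H(ax)\le a^\beta H(x)$. The equivalence now follows from Theorem \ref{main} and from \eqref{lap} for linear $F$. The last assertion follows because $\mu_\Phi^{\otimes n}$ satisfies \eqref{LSI}, by \cite{GGM2}.
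\end{proof}

\begin{proof}[Proof of Corollary \ref{corpert}]
We use Gaussian mixtures, in the manner of \cite{ENT,BKl}. The measure $\mu_\alpha^{\otimes n}$ is the average of centered Gaussian measures $\gamma_s$ with covariance $\operatorname{diag}(s_1,\dots,s_n)$, where the $s_i$ are independent. By Anderson's inequality,
\[
\int\rho\,e^{\la\theta,x\ra}d\gamma_s=e^{\sum_is_i\theta_i^2/2}\int\rho\big(x+(s_i\theta_i)_i\big)\,d\gamma_s\le e^{\sum_is_i\theta_i^2/2}\int\rho\,d\gamma_s ,
\]
and the last integral is nonincreasing in each $s_i$. The exponential factor is nondecreasing in each $s_i$. Harris's correlation inequality therefore shows that the Laplace transform of $\rho\,d\mu_\alpha^{\otimes n}$ is at most that of $\mu_\alpha^{\otimes n}$. Since $\Lambda_{\mu_\alpha}(x)\le C(\alpha)\max(x^2,|x|^\beta)$, Theorem \ref{main} applies.
\end{proof}

For these measures, Barthe and Klartag \cite{BKl} had obtained a Poincar\'e inequality up to a power of $\log n$.

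We end with Maurey's property $(\tau)$ \cite{Ma}. A pair $(\mu,c)$ has this property if $\int e^{F\square c}d\mu\int e^{-F}d\mu\le1$ for all bounded measurable $F$, where $F\square c(y)=\inf_x\{F(x)+c(y-x)\}$. Lata\l a and Wojtaszczyk \cite{LW} conjectured that every symmetric log-concave measure has it with the optimal cost $\Lambda_\mu^*(\cdot/C)$, for a universal $C$.

\begin{prop}
Under the assumptions of Theorem \ref{main}, there is $C=C(\beta)$ such that $\mu$ has property $(\tau)$ with the cost $\sum_iH_i^*(z_i/(Ca))$. In particular:
\begin{enumerate}
\item If also $\Lambda_\mu(\theta)\ge\sum_iH_i(b\theta_i)$ for some $b>0$ and all $\theta$, then $\mu$ has property $(\tau)$ with the optimal cost $\Lambda_\mu^*(bz/(Ca))$.
\item If $a=1$, $H_i(x)=\max(x^2,|x|^\beta)$ and $1/\alpha+1/\beta=1$, then for every Borel set $E$ and $r>0$,
\[
\mu\big(E+C\sqrt r\,B_2^n+Cr^{1/\alpha}B_\alpha^n\big)\ge1-\frac{e^{-r}}{\mu(E)} .
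\]
\end{enumerate}
\end{prop}

\begin{proof}
We follow \cite{BGL}, with $a=1$. By Theorem \ref{main} and Lemma \ref{young}, $\Ent_\mu(e^\ell)\le A\int\Theta_1(\nabla\ell)e^\ell d\mu$ for some $A=A(\beta)\ge1$. Put $c=(A\Theta_1)^*$. For bounded Lipschitz $F$, the functions $F_t=F\square\big(t\,c(\cdot/t)\big)$ solve $\partial_tF_t+A\Theta_1(\nabla F_t)=0$ almost everywhere. Since $\Theta_1(t\theta)\le t^2\Theta_1(\theta)$ for $t\le1$, the function $t^{-1}\log\int e^{tF_t}d\mu$ is nonincreasing on $(0,1]$. Thus
\[
\int e^{F\square c}d\mu\le e^{\int Fd\mu}.
\]
Apply this to $F_1$ and to $-F_1$, and note that $(-F_1)\square c\ge-F$. Multiplying the two inequalities gives property $(\tau)$ with the cost $c\square c=(2A\Theta_1)^*$. The extension to measurable $F$ is the usual approximation. As $2\Theta_1\le\sum_iH_i$, this cost is at least $\sum_iH_i^*(z_i/A)$.

Item 1 follows from $\Lambda_\mu^*(z)\le\sum_iH_i^*(z_i/b)$. For item 2, property $(\tau)$ gives $\mu(E+\{c\square c\le r\})\ge1-e^{-r}/\mu(E)$, and $H_i^*(z)$ is at least a constant times $\min(z^2,|z|^\alpha)$.
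\end{proof}

Item 1 proves the conjecture of \cite{LW}, with a constant depending only on $\beta$ and $a/b$, for every log-concave measure whose logarithmic Laplace transform is equivalent to a sum of functions satisfying $(\mathrm H_\beta)$. Item 2 is the two-level concentration inequality of $\mu_\alpha^{\otimes n}$, now valid for every log-concave measure with a smaller Laplace transform.

\end{document}
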